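\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,stmaryrd}

\newtheorem{Lem}{Lemma}
\newtheorem{The}{Theorem}

\newcommand{\GU}{\operatorname{GU}}
\newcommand{\EU}{\operatorname{EU}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ga}{\mathfrak a}
\newcommand{\gb}{\mathfrak b}
\newcommand{\gc}{\mathfrak c}
\newcommand{\gm}{\mathfrak m}
\def\bar{\overline}

\title[The multiple commutator formula]
{A short proof of the multiple commutator formula for unitary groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $(A,\Lambda)$ be a quasi-finite form ring and $n\ge3$. Hazrat,
Vavilov and Zhang proved that in Bak's unitary group $\GU(2n,A,\Lambda)$
a multiple commutator of one relative elementary subgroup and several
principal congruence subgroups equals the multiple commutator of the
corresponding relative elementary subgroups. We give a short
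self-contained proof, valid for every arrangement of brackets. Two form
ideals are absorbed into one auxiliary ring, after which a single
application of Quillen--Suslin patching suffices. No relative commutator
calculus is needed, and no earlier commutator formula is assumed.
\end{abstract}

\maketitle

\section{Introduction}

Fix a form ring $(A,\Lambda)$ and an integer $n\ge3$. Write
$G=\GU(2n,A,\Lambda)$ for Bak's hyperbolic unitary group and $E$ for its
elementary subgroup. For a form ideal $\ga=(I,\Gamma)$ we abbreviate the
relative elementary subgroup and the principal congruence subgroup to
$$E(\ga)=\EU(2n,I,\Gamma),\qquad G(\ga)=\GU(2n,I,\Gamma).$$
The ring $A$ is \emph{quasi-finite} if it is a direct limit of module
finite algebras over a commutative ring. Our purpose is to reprove the
multiple commutator formula over such rings by a short argument.

The formula has two predecessors. The absolute standard commutator
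formula $[G,E(\ga)]=[E,G(\ga)]=E(\ga)$ was proved by Bak and Vavilov
\cite{BV}. The relative one, $[E(\ga),G(\gb)]=[E(\ga),E(\gb)]$, is due to
Hazrat, Vavilov and Zhang \cite{HVZ1}. Following the treatment of the
general linear group in \cite{HZ}, the same authors extended it in
\cite{HVZ2} to left-normed commutators of any length.

\begin{The}[Hazrat--Vavilov--Zhang]\label{main}
Let $n\ge3$, let $(A,\Lambda)$ be a form ring with $A$ quasi-finite, and
let $\ga_0,\dots,\ga_m$ be form ideals. Then
$$\big[E(\ga_0),G(\ga_1),\dots,G(\ga_m)\big]=
\big[E(\ga_0),E(\ga_1),\dots,E(\ga_m)\big].$$
\end{The}

We prove it in the following stronger form, which combines Theorems 6
and~8 of \cite{HVZ2}. Here $\circ$ is the symmetrised product of form
ideals, see \S\ref{rings}.

\begin{The}\label{brackets}
In the setting of Theorem~\ref{main}, let $m\ge1$ and let $G_i$ be
subgroups with $E(\ga_i)\le G_i\le G(\ga_i)$, at least one of which equals
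$E(\ga_i)$. Take any arrangement of brackets, and let its outermost
commutator separate $G_k$ from $G_{k+1}$. Then
$$\llbracket G_0,\dots,G_m\rrbracket=
\big[E(\ga_0\circ\dots\circ\ga_k),\,E(\ga_{k+1}\circ\dots\circ\ga_m)\big],$$
where the products are bracketed in the same way as the commutators.
\end{The}

The right hand side does not depend on the choice of the $G_i$, so
Theorem~\ref{main} follows.

The proof in \cite{HVZ2} rests on both standard formulas, on the sandwich
classification for stable unitary groups, and on a list of generators of
$[E(\ga),E(\gb)]$. Its core is a calculus of triple commutators with
denominators, built on top of the relative calculus of \cite{HVZ1}.
Vavilov and Zhang \cite{VZ1} later shortened the list of generators, and
treated multiple commutators of \emph{elementary} subgroups over arbitrary
form rings for $n\ge4$. In \cite[Problem~3]{VZ2} they proposed to rethink
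the localisation proofs. For Chevalley groups over commutative rings,
Stepanov \cite{St} avoided the calculus by enlarging the elementary group
and localising in a universal ring. That method uses the affine algebra of
the group, which Bak's groups need not have.

Like Stepanov, we enlarge $E(\ga)$, but in a more elementary way. Let
$P(\ga)$ be generated by the end points of polynomial paths in $G(\ga)$
that start at the identity and fix one of the $n$ standard hyperbolic
planes, see \S\ref{paths}. Theorem~\ref{brackets} follows from the next
result by a few lines of induction.

\begin{The}\label{P}
In the setting of Theorem~\ref{main}, for all form ideals $\ga$ and $\gb$
one has $E(\ga)\le P(\ga)\le G(\ga)$ and
$$E(\ga\circ\gb)\le\big[E(\ga),E(\gb)\big]=\big[P(\ga),G(\gb)\big]
\le P(\ga\circ\gb).$$
\end{The}

Two devices carry the proof, and each adapts a known idea.

\smallskip
$\bullet$ A subring $D\subseteq A^4$ turns statements about $\ga$ and $\gb$
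into absolute statements over $D$. It is a two-ideal version of Stein's
double \cite{Stein}, whose use for form rings goes back to \cite{BV}.
Lemma~\ref{square} is the counterpart of the level computation in \cite{St}
and of the relative splitting principle of Apte and Stepanov \cite{AS}.

\smallskip
$\bullet$ The end point of a path commutes with every matrix modulo the
elementary group. This is a variant of the homotopy and commutativity
principle of Rao and Sharma \cite{RS}, who work over commutative rings.
Requiring the path to fix a hyperbolic plane is what makes the principle
hold for all of $G$, and for noncommutative $A$.

\smallskip
Lemmas~\ref{conj}--\ref{semilocal} are classical, see \cite{Su,HO,BV,Ba},
and Lemmas~\ref{lower} and \ref{square}(a) are the level inclusions of
\cite{HVZ2}. We prove all of them, so the only outside input is textbook
ring theory.

Sections~\ref{rings} and~\ref{groups} fix the notation. The ring $D$
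appears in \S\ref{levels} and the groups $P(\ga)$ in \S\ref{paths}. After
patching is recalled in \S\ref{patching}, we prove the main lemma in
\S\ref{mainlemma} and the theorems in \S\ref{proofs}.

\section{Form rings and form ideals}\label{rings}

\subsection{}
A \emph{form ring} $(A,\Lambda)$ consists of an associative unital ring $A$
with an involution $a\mapsto\bar a$, a central element $\lambda$ with
$\lambda\bar\lambda=1$, and an additive subgroup $\Lambda$ such that
$$\{a-\lambda\bar a\mid a\in A\}\subseteq\Lambda\subseteq
\{a\mid a=-\lambda\bar a\},\qquad a\Lambda\bar a\subseteq\Lambda
\quad(a\in A).$$
Let ${}^J\Gamma$ denote the additive span of the elements $b\gamma\bar b$
with $b\in J$, $\gamma\in\Gamma$, and put
$\Gamma_{\min}(I)=\{a-\lambda\bar a\mid a\in I\}+{}^I\Lambda$.
A \emph{form ideal} $(I,\Gamma)$ is a two-sided ideal $I=\bar I$ together
with an additive subgroup $\Gamma$ such that
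$\Gamma_{\min}(I)\subseteq\Gamma\subseteq I\cap\Lambda$ and
${}^A\Gamma\subseteq\Gamma$.

From now on $\ga=(I,\Gamma)$ and $\gb=(J,\Delta)$ are form ideals. Their
\emph{symmetrised product} is the form ideal
$\ga\circ\gb=(I\circ J,\Gamma\circ\Delta)$, where
$$I\circ J=IJ+JI,\qquad
\Gamma\circ\Delta=\Gamma_{\min}(I\circ J)+{}^J\Gamma+{}^I\Delta.$$
Note that $\ga\circ\gb=\gb\circ\ga$ and $\ga\circ(A,\Lambda)=\ga$.
If $\alpha=-\lambda\bar\alpha$, then
\begin{equation}\label{cross}
(a+b)\alpha\bar{(a+b)}=a\alpha\bar a+b\alpha\bar b+(c-\lambda\bar c),
\qquad c=a\alpha\bar b.
\end{equation}
Hence the quadratic conditions above can be tested on additive generators.
In particular, for a central variable $X=\bar X$ the pair
$(A[X],\Lambda[X])$ is a form ring, $\ga[X]=(I[X],\Gamma[X])$ is a form
ideal in it, and $\ga[X]\circ\gb[X]=(\ga\circ\gb)[X]$.

\subsection{}
Let $R$ be a commutative ring. Call $(A,\Lambda)$ \emph{$R$-linear} if $A$
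is an $R$-algebra, the involution is $R$-linear, and $\Lambda$ is an
$R$-submodule. In that case the localisation $(A_\gm,\Lambda_\gm)$ at a
maximal ideal $\gm$ of $R$ is again a form ring.

Let $R_0$ be the subring generated by the elements $c\bar c$ with $c$
central in $A$. Then $(A,\Lambda)$ is $R_0$-linear, and $\Gamma$ is an
$R_0$-module for every form ideal $(I,\Gamma)$.

\begin{Lem}\label{finite}
If $A$ is quasi-finite, then every finite subset of $A$ lies in a subring
$A_1$ that is a module finite algebra over a Noetherian subring
$R_1\subseteq R_0$.
\end{Lem}

\begin{proof}
Enlarge the subset to a set $a_1=1,a_2,\dots,a_r$ of module generators of
a module finite subalgebra. Then $a_ia_j=\sum_l c_{ijl}a_l$ with central
$c_{ijl}$. A central element $c$ is a root of $X^2-(c+\bar c)X+c\bar c$,
and both coefficients lie in $R_0$, since
$c+\bar c=(1+c)\bar{(1+c)}-1-c\bar c$. Let $R_1$ be generated by these
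coefficients for all $c=c_{ijl}$. Let $A_1$ be the span of $a_1,\dots,a_r$
over the ring obtained by adjoining all $c_{ijl}$ to $R_1$.
\end{proof}

\section{Unitary groups and relative subgroups}\label{groups}

\subsection{}
Let $V=A^{2n}$ be the right module of columns, with basis
$e_{\pm1},\dots,e_{\pm n}$. We write $e$ for the identity matrix, $e_{ij}$
for the matrix units, and $\ep(i)=\pm1$ for the sign of $i$. Also,
${}^xy=xyx^{-1}$ and $[x,y]=xyx^{-1}y^{-1}$. Put
$$f(u,v)=\bar u_1v_{-1}+\dots+\bar u_nv_{-n},\qquad
h(u,v)=f(u,v)+\lambda\bar{f(v,u)}.$$
The group $G$ consists of the invertible matrices that preserve $h$ and
preserve $f(u,u)$ modulo $\Lambda$. Since
$f(u+v,u+v)\equiv f(u,u)+f(v,v)+h(u,v)$ modulo $\Lambda$, an invertible
matrix $g$ preserving $h$ lies in $G$ if and only if
\begin{equation}\label{test}
f(ge_i,ge_i)\in\Lambda\quad\text{for all }i.
\end{equation}
In particular, $G$ is functorial in the form ring. The subgroup $G(\ga)$
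consists of those $g\in G$ for which $g\equiv e\pmod I$ and
$f(gu,gu)-f(u,u)\in\Gamma$ for all $u\in V$.

\subsection{}
The \emph{root elements of level $\ga$} are the following elements of
$G(\ga)$:
\begin{align*}
T_{ij}(\xi)&=e+\xi e_{ij}-\lambda^{(\ep(j)-\ep(i))/2}\,\bar\xi e_{-j,-i},
&&i\ne\pm j,\quad \xi\in I,\\
T_{i,-i}(\alpha)&=e+\alpha e_{i,-i},
&&\alpha\in\lambda^{-(\ep(i)+1)/2}\Gamma.
\end{align*}
They are called \emph{short} and \emph{long}, respectively. The condition
on $\alpha$ says that $\alpha\in\Gamma$ if $i<0$, and $\bar\alpha\in\Gamma$
if $i>0$. Root elements are additive in the parameter, and every $T_{ij}$
is also a $T_{-j,-i}$ of the same level. Multiplying matrices, one finds
for $k\ne\pm i$ that
\begin{align}
[T_{ik}(\xi),T_{kj}(\zeta)]&=T_{ij}(\xi\zeta)
&&\text{if }j\ne\pm i,\pm k,\label{R1}\\
[T_{ik}(\xi),T_{k,-i}(\zeta)]&=
T_{i,-i}\big(\xi\zeta-\lambda^{-\ep(i)}\bar{\xi\zeta}\big),\label{R2}\\
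[T_{k,-k}(\alpha),T_{-k,-i}(\xi)]&=
T_{k,-i}(\alpha\xi)\,T_{i,-i}(-\bar\xi\alpha\xi)
&&\text{if }\ep(k)=\ep(i).\label{R3}
\end{align}
Let $F(\ga)$ be the group generated by the root elements of level $\ga$.
Then $E=F(A,\Lambda)$, and $E(\ga)$ is the normal closure of $F(\ga)$
in $E$. Over another form ring $B$ we write $G(B)$ and $E(B)$.

\subsection{}
For an index $k$, let $V_k$ be the span of the $e_j$ with $j\ne\pm k$. It
is the orthogonal complement of $e_k$ and $e_{-k}$. Consider the subgroups
\begin{align*}
L_k&=\{y\in G\mid ye_k=e_k,\ ye_{-k}=e_{-k}\},\\
U_k&=\{u\in G\mid ue_k=e_k,\ (u-e)V_k\subseteq e_kA\}.
\end{align*}
The group $L_k=L_{-k}$ preserves $V_k$, and so normalises $U_k$ and
$U_{-k}$. A \emph{block element} is an element of some $L_k$. As $n\ge3$,
every root element is a block element. For a given $k$, every root element
lies in $L_k$, in $U_k$ or in $U_{-k}$.

\begin{Lem}\label{unip}
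The group $U_k\cap G(\ga)$ is generated by the root elements $T_{kj}$ of
level $\ga$.
\end{Lem}

\begin{proof}
These elements belong to the group. Conversely, let $u\in U_k\cap G(\ga)$,
so that $ue_j=e_j+e_k\xi_j$ with $\xi_j\in I$ for $j\ne\pm k$. After
multiplication by the $T_{kj}(-\xi_j)$, the matrix $u$ fixes every $e_j$
with $j\ne-k$. It preserves $h$, so $ue_{-k}=e_{-k}+e_k\alpha$ for some
$\alpha$. The condition $f(ue_{-k},ue_{-k})\in\Gamma$ says that
$u=T_{k,-k}(\alpha)$ has level $\ga$.
\end{proof}

\section{Levels of mixed commutator subgroups}\label{levels}

In this section $(A,\Lambda)$ is arbitrary and $N=[E(\ga),E(\gb)]$. This is
a normal subgroup of $E$.

\begin{Lem}\label{lower}
$E(\ga\circ\gb)\le N$.
\end{Lem}

\begin{proof}
It suffices to find in $N$ the root elements of level $\ga\circ\gb$.
Relation \eqref{R1} gives the short ones. Relation \eqref{R2} gives the long
ones corresponding to $c-\lambda\bar c$ with $c\in I\circ J$. In \eqref{R3},
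let the two root elements on the left have levels $\ga$ and $\gb$, or $\gb$
and $\ga$, or $(A,\Lambda)$ and $\ga\circ\gb$. In each case the commutator
and the short factor lie in $N$, hence so does the long factor. This
accounts for ${}^J\Gamma$, ${}^I\Delta$ and ${}^{I\circ J}\Lambda$.
\end{proof}

Embed $A$ diagonally in the product ring $A^4$, with the componentwise
involution. Consider the central idempotents
$$p=(0,1,0,1),\qquad q=(0,0,1,1),\qquad pq=(0,0,0,1).$$
Together with $1$ they form a basis of $A^4$ over $A$. Put
$$D=A\oplus Ip\oplus Jq\oplus(I\circ J)pq,\qquad
\Lambda_D=\Lambda\oplus\Gamma p\oplus\Delta q\oplus(\Gamma\circ\Delta)pq.$$

\emph{The pair $(D,\Lambda_D)$ is an $R_0$-linear form ring.} Only the
condition $d\alpha\bar d\in\Lambda_D$ needs comment. By \eqref{cross} we may
take each of $d$ and $\alpha$ in one of the four summands. The case $d\in A$
is clear. For $d\in Ip$ the four products lie in ${}^I\Lambda\,p$,
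$\Gamma p$, ${}^I\Delta\,pq$ and $(\Gamma\circ\Delta)pq$, and the case
$d\in Jq$ is symmetric. For $d\in(I\circ J)pq$ they all lie in
${}^{I\circ J}\Lambda\,pq$.

We write matrices over $D$ as quadruples of matrices over $A$. For
$x\in G(\ga)$ and $g\in G(\gb)$ put
$$x_p=e+(x-e)p=(e,x,e,x),\qquad g_q=e+(g-e)q=(e,e,g,g).$$
The matrix $x_p$ has inverse $(x^{-1})_p$ and preserves $h$. Moreover,
$f(x_pe_i,x_pe_i)=f(xe_i,xe_i)p\in\Gamma p$. So $x_p\in G(D)$ by
\eqref{test}, and likewise $g_q\in G(D)$. Clearly,
\begin{equation}\label{corner}
[x_p,g_q]=\big(e,e,e,[x,g]\big).
\end{equation}

\begin{Lem}\label{square}
{\rm(a)} $[G(\ga),G(\gb)]\le G(\ga\circ\gb)$. In particular, $G(\ga)$ is
normal in $G$.

{\rm(b)} If $(e,e,e,z)\in E(D)$, then $z\in N$.
\end{Lem}

\begin{proof}
(a) Let $z=[x,g]$ as in \eqref{corner}, so that $e+(z-e)pq\in G(D)$. The
entries of this matrix lie in $D$, whence $z\equiv e$ modulo $I\circ J$.
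Applying it to $u\in A^{2n}\subseteq D^{2n}$ gives
$\big(f(zu,zu)-f(u,u)\big)pq\in\Lambda_D$. Therefore
$f(zu,zu)-f(u,u)\in\Gamma\circ\Delta$.

(b) Consider the diagonal copy of $E$, the groups $E(\ga)_p$ and
$E(\gb)_q$, and $\widetilde N=\{(e,e,e,\nu)\mid\nu\in N\}$. The first group
normalises the other three, and all of them normalise $\widetilde N$. By
\eqref{corner}, $E(\ga)_p$ and $E(\gb)_q$ commute modulo $\widetilde N$.
Hence the product
$$E\cdot E(\ga)_p\cdot E(\gb)_q\cdot\widetilde N=
\{(c,ca,cb,cab\nu)\mid c\in E,\ a\in E(\ga),\ b\in E(\gb),\ \nu\in N\}$$
is a group. By additivity and Lemma~\ref{lower} it contains every root
element over $D$, so it contains $E(D)$. If the first three components of
such a quadruple equal $e$, then $c=a=b=e$, and the last component
is $\nu$.
\end{proof}

\section{Generation by paths}\label{paths}

A \emph{path of level $\ga$} is a block element $y=y(X)$ over $A[X]$ such
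that $y\in G(\ga[X])$ and $y(0)=e$. Let $P(\ga)$ be the subgroup of
$G(\ga)$ generated by the end points $y(1)$ of all such paths. The paths
$T_{ij}(X\xi)$ show that $F(\ga)\le P(\ga)$.

The following observation takes the place of the generation theorems of
\cite{HVZ2,VZ1}.

\begin{Lem}\label{gen}
If $y$ is a path of level $\ga$ and $T$ is a root element of level $\gb$,
then $[y(1),T]\in P(\ga\circ\gb)$. Moreover, $E(\ga)\le P(\ga)$.
\end{Lem}

\begin{proof}
Let $y$ fix $e_{\pm k}$. By Lemma~\ref{square}(a) over $A[X]$, the
commutator $[y,T]$ lies in $G\big((\ga\circ\gb)[X]\big)$. If $T\in L_k$,
this commutator is a path of level $\ga\circ\gb$. Otherwise
$T\in U_{\pm k}$, and Lemma~\ref{unip} gives
$$[y(1),T]\in U_{\pm k}\cap G(\ga\circ\gb)\le F(\ga\circ\gb)
\le P(\ga\circ\gb).$$
This proves the first claim. For $\gb=(A,\Lambda)$ it shows that $E$
normalises $P(\ga)$. Since $P(\ga)$ contains $F(\ga)$, it contains
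$E(\ga)$.
\end{proof}

\section{Conjugation and patching}\label{patching}

The results of this section involve no form ideals other than principal
ones. If $t=\bar t$ is central and $t\Lambda\subseteq\Lambda$, then
$(tA,t\Lambda)$ is a form ideal, and we put $F(t)=F(tA,t\Lambda)$.

\begin{Lem}\label{conj}
If $y$ is a block element, then ${}^yF(t^3)\le F(t)$. In particular, taking
$t=1$, block elements normalise $E$.
\end{Lem}

\begin{proof}
Let $y\in L_k$, and let $H$ be generated by the two groups
$U_{\pm k}\cap G(tA,t\Lambda)$. Then $y$ normalises $H$, and $H\le F(t)$ by
Lemma~\ref{unip}. So it suffices to show that $F(t^3)\le H$. The generators
of $F(t^3)$ with an index $\pm k$ lie in $H$. For the others, choose the
sign of $k$ so that $\ep(k)=\ep(i)$. Then \eqref{R1} and \eqref{R3} give
\begin{align*}
T_{ij}(t^3\xi)&=[T_{ik}(t^2\xi),T_{kj}(t)]\in H,\\
T_{i,-i}(-t^3\alpha)&=T_{k,-i}(-t^2\alpha)\,
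[T_{k,-k}(t\alpha),T_{-k,-i}(t)]\in H.\qedhere
\end{align*}
\end{proof}

Next comes the Quillen--Suslin local-global principle, with its usual
proof.

\begin{Lem}\label{LG}
Let $B$ be an $R$-linear form ring, and let $z\in G(B[X])$ with $z(0)=e$.
If the image of $z$ lies in $E(B_\gm[X])$ for every maximal ideal $\gm$ of
$R$, then $z(1)\in E(B)$.
\end{Lem}

\begin{proof}
The elements $s\in R$ such that $z(a+sb)z(a)^{-1}\in E(B)$ for all
$a,b\in R$ form an ideal $\mathfrak s$. We need $1\in\mathfrak s$. So fix
$\gm$, and let us find an element of $\mathfrak s$ outside $\gm$.

Put $C=B[X,Y]$, $C'=B_\gm[X,Y]$ and
$$w(Z)=z(X+YZ)\,z(X)^{-1}\in G(C[Z]).$$
Then $w(0)=e$, and the image $w'$ of $w$ lies in $E(C'[Z])$. Write $w'$ as
a product of root elements, and split each of them into its value at $Z=0$
and an element of $F(Z)$. Move the constant factors to the right, where
they multiply to $w'(0)=e$. This gives
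$$w'(Z)=\prod_i{}^{x_i}u_i(Z),\qquad x_i\in E(C'),\quad u_i(Z)\in F(Z).$$
Let each $x_i$ be a product of at most $l$ root elements, and put $r=3^l$.
As $u_i(Z^r)\in F(Z^r)$, repeated use of Lemma~\ref{conj} shows that
$w'(Z^r)\in F(Z)$.

Thus $w'(Z^r)$ is a product of root elements whose parameters have no
constant term in $Z$. Let $s\in R\setminus\gm$ be a common denominator of
these parameters. The substitution $Z\mapsto sZ$ clears the denominators,
so $w'(s^rZ^r)$ is the image of some $v(Z)\in E(C[Z])$ with $v(0)=e$.

The matrix $v(Z)-w(s^rZ^r)$ has no constant term and vanishes over $C'[Z]$.
Hence it is annihilated by some $t\in R\setminus\gm$, and therefore it
vanishes at $Z=t$. In other words,
$$z\big(X+(st)^rY\big)\,z(X)^{-1}=v(t)\in E(B[X,Y]).$$
Specialising $X$ and $Y$ in $R$, we get $(st)^r\in\mathfrak s$.
\end{proof}

\section{Main lemma}\label{mainlemma}

Recall that $A$ is \emph{semilocal} if its quotient $S$ by the Jacobson
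radical is semisimple Artinian. A module finite algebra over a local ring
is semilocal.

\begin{Lem}\label{semilocal}
Let $A$ be semilocal and fix an index $k$. Every $g\in G$ can be written
as $g=x\gamma$, where $x\in E$ and $\gamma$ fixes $V_k$ pointwise.
\end{Lem}

\begin{proof}
It suffices to show, for any $n\ge2$, that left multiplication by root
elements moves $g$ into $L_1\cong\GU(2n-2,A,\Lambda)$. Indeed, up to
renumbering, this step can be repeated for all planes but the $k$-th.

The coordinates of $v=ge_1$ generate $A$ as a left ideal. For any
$a,b\in S$ there is $c\in S$ with $S(a+cb)=Sa+Sb$; for matrices over a
division ring this is row reduction. Working modulo the radical, use
$T_{-2,-1}$ to arrange that $v_{-1}\in Sv_{-2}$, and then $T_{-1,-2}$ to
make $v_{-1}=0$ in $S$. Now $T_{1j}(c)$, for $j\ne\pm1$, adds $cv_j$ to
$v_1$ and changes nothing else in $S$. So we can achieve $Sv_1=S$, and then
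$v_1$ is a unit of $A$.

Next use $T_{21}$ to make $v_2=1$, and $T_{12}$ to make $v_1=1$. Clear the
$v_j$ with $j\ne\pm1$ by the elements $T_{j1}$. Then
$v_{-1}=f(v,v)\in\Lambda$, so it can be cleared by $T_{-1,1}$. Now
$ge_1=e_1$.

The column $w=ge_{-1}$ has $w_{-1}=h(e_1,w)=1$. Clear the $w_j$ with
$j\ne\pm1$ by the elements $T_{j,-1}$. Then $\bar w_1=f(w,w)\in\Lambda$, so
$w_1$ can be cleared by $T_{1,-1}$. These last root elements fix $e_1$.
\end{proof}

\begin{Lem}\label{key}
Let $A$ be quasi-finite, let $y$ be a path of level $\ga$, and let
$g\in G(\gb)$. Then $[y(1),g]\in[E(\ga),E(\gb)]$.
\end{Lem}

\begin{proof}
Let $y$ fix $e_{\pm k}$. The construction of \S\ref{levels} gives
$g_q\in G(D)$ and, applied over $A[X]$, a matrix $y_p\in G(D[X])$. The
latter fixes $e_{\pm k}$, and $y_p(0)=e$. By \eqref{corner} and
Lemma~\ref{square}(b), it suffices to prove that
$$z(1)\in E(D),\qquad\text{where }z=[y_p,g_q].$$

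Let $\Sigma\subseteq D$ be a finite set, closed under the involution, that
contains $\lambda$, the entries of $g_q^{\pm1}$, and the coefficients of
the entries of $y_p^{\pm1}$. By Lemma~\ref{finite} we have
$\Sigma\subseteq A_1^4$, where $A_1$ is module finite over a Noetherian
ring $R_1\subseteq R_0$. Hence the $R_1$-algebra $B\subseteq D$ generated
by $\Sigma$ is module finite. The pair $(B,B\cap\Lambda_D)$ is an
$R_1$-linear form ring, and by \eqref{test} we have $g_q\in G(B)$ and
$y_p\in G(B[X])$.

Let $\gm$ be a maximal ideal of $R_1$. Over the semilocal ring $B_\gm$,
write $g_q=x\gamma$ as in Lemma~\ref{semilocal}. The matrices $\gamma$ and
$y_p$ commute, because $\gamma$ acts only on the plane spanned by
$e_{\pm k}$, and $y_p$ acts only on its complement $V_k$. Therefore, over
$B_\gm[X]$,
$$z=[y_p,x\gamma]=[y_p,x]\in E(B_\gm[X]),$$
since the block element $y_p$ normalises the elementary group by
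Lemma~\ref{conj}. As $z(0)=e$, Lemma~\ref{LG} gives
$z(1)\in E(B)\le E(D)$.
\end{proof}

\section{Proofs of the theorems}\label{proofs}

\begin{proof}[Proof of Theorem~\ref{P}]
The inclusions $E(\ga)\le P(\ga)\le G(\ga)$ were obtained in
\S\ref{paths}, and $E(\ga\circ\gb)\le[E(\ga),E(\gb)]$ is
Lemma~\ref{lower}.

Lemma~\ref{key} with $\gb=(A,\Lambda)$ gives $[y(1),g]\in E(\ga)$ for every
path $y$ of level $\ga$ and every $g\in G$. Since $E(\ga)\le P(\ga)$, the
group $P(\ga)$ is normal in $G$. Taking $y=T_{ij}(X\xi)$, we see that
$E(\ga)$ contains all $G$-conjugates of the root elements of level $\ga$.
So $E(\ga)$ is normal in $G$ as well. This holds for every form ideal,
which allows us to pass from generators to groups.

Modulo the normal subgroup $[E(\ga),E(\gb)]$, the generators of $P(\ga)$
centralise $G(\gb)$, by Lemma~\ref{key}. Hence
$[P(\ga),G(\gb)]\le[E(\ga),E(\gb)]$. The reverse inclusion is obvious.

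Modulo the normal subgroup $P(\ga\circ\gb)$, the root elements of level
$\gb$ centralise $P(\ga)$, by Lemma~\ref{gen}. The centraliser of a normal
subgroup is normal, so all of $E(\gb)$ centralises $P(\ga)$ in this
quotient. Hence $[E(\ga),E(\gb)]\le[P(\ga),E(\gb)]\le P(\ga\circ\gb)$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{brackets} and~\ref{main}]
Fix $j$ with $G_j=E(\ga_j)$. To each subcommutator $H$ of the given
arrangement, including the single entries $G_i$, attach the product
$\mathfrak d$ of the form ideals occurring in it, bracketed in the same
way. We show by induction on the length of $H$ that
$$E(\mathfrak d)\le H\le G(\mathfrak d),\qquad\text{and }
H\le P(\mathfrak d)\text{ if $H$ involves $G_j$.}$$
This is clear for single entries. Let $H=[H',H'']$, where $H'$ and $H''$
have attached products $\gb$ and $\gc$. By Lemmas~\ref{lower}
and~\ref{square}(a),
$$E(\gb\circ\gc)\le[E(\gb),E(\gc)]\le H\le[G(\gb),G(\gc)]
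\le G(\gb\circ\gc).$$
If $G_j$ occurs in $H$, say in $H'$, then Theorem~\ref{P} gives
$$H\le[P(\gb),G(\gc)]=[E(\gb),E(\gc)]\le P(\gb\circ\gc).$$
This completes the induction. It also shows that $H=[E(\gb),E(\gc)]$
whenever $H=[H',H'']$ involves $G_j$. For the whole commutator this is
Theorem~\ref{brackets}. Applying it to both sides of the formula in
Theorem~\ref{main} proves that theorem for $m\ge1$, and for $m=0$ there is
nothing to prove.
\end{proof}

\section{Final remarks}

The double and the triple commutator formulas, which need separate
localisation arguments in \cite{HVZ1} and \cite{HVZ2}, are here the same
statement, Lemma~\ref{key}. For the first one it is applied to the paths
$T_{ij}(X\xi)$, and for the second one to the paths supplied by
Lemma~\ref{gen}. The normality of $E(\ga)$ in $G$ is obtained on the way.

Quasi-finiteness enters only in Lemma~\ref{key}, where it provides the
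semilocal rings $B_\gm$. The elementary entry in Theorem~\ref{brackets} is
needed to start the induction inside some $P(\ga)$. The argument says
nothing about Problem~1 of \cite{HVZ2}, in which all entries are congruence
subgroups and the dimension of the ground ring is bounded.

\begin{thebibliography}{99}

\bibitem{AS} H.~Apte, A.~Stepanov,
\emph{Local-global principle for congruence subgroups of Chevalley groups},
arXiv:1211.3575.

\bibitem{BV} A.~Bak, N.~Vavilov,
\emph{Structure of hyperbolic unitary groups I: elementary subgroups},
Algebra Colloq. \textbf{7} (2000), 159--196.

\bibitem{Ba} R.~Basu,
\emph{Local-global principle for general quadratic and general Hermitian
groups and the nilpotence of $\mathrm{KH}_1$}, arXiv:1412.3631.

\bibitem{HO} A.~J.~Hahn, O.~T.~O'Meara,
\emph{The classical groups and K-theory}, Springer, 1989.

\bibitem{HVZ1} R.~Hazrat, N.~Vavilov, Z.~Zhang,
\emph{Relative unitary commutator calculus and applications},
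arXiv:0911.5510.

\bibitem{HVZ2} R.~Hazrat, N.~Vavilov, Z.~Zhang,
\emph{Multiple commutator formulas for unitary groups},
Israel J. Math. \textbf{219} (2017), 287--330. Numbering refers to the 2012
preprint, arXiv:1205.6866.

\bibitem{HZ} R.~Hazrat, Z.~Zhang,
\emph{Multiple commutator formulas}, arXiv:1107.3056.

\bibitem{RS} R.~A.~Rao, S.~Sharma,
\emph{Homotopy and commutativity principle}, arXiv:1703.08292.

\bibitem{Stein} M.~R.~Stein,
\emph{Relativizing functors on rings and algebraic K-theory},
J. Algebra \textbf{19} (1971), 140--152.

\bibitem{St} A.~Stepanov,
\emph{Structure of Chevalley groups over rings via universal localization},
arXiv:1303.6082.

\bibitem{Su} A.~A.~Suslin,
\emph{On the structure of the special linear group over polynomial rings},
Math. USSR Izv. \textbf{11} (1977), 221--238.

\bibitem{VZ1} N.~Vavilov, Z.~Zhang,
\emph{Commutators of relative and unrelative elementary unitary groups},
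Algebra i Analiz \textbf{34} (2022), no.~1, 61--104; arXiv:2004.00576.

\bibitem{VZ2} N.~Vavilov, Z.~Zhang,
\emph{Commutators of elementary subgroups: curiouser and curiouser},
arXiv:2004.12870.

\end{thebibliography}

\end{document}
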